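\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\Vec}{\mathrm{Vec}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
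\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[The two measures on the symmetry group of the Cantor set]{A short proof of Snowden's theorem on \\ the symmetry group of the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved that the homeomorphism group of the Cantor set has two measures, and that the associated tensor categories linearize matrices over $\bF_2$ and over the Boolean semiring. The first category is semi-simple, while the second maps to no pre-Tannakian category. We give a short and elementary proof of all these statements. The two measures are treated together, and no results about monoid algebras are assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Harman and Snowden \cite{HS} attach a rigid tensor category $\uPerm_k(G;\lambda)$ to an oligomorphic group $G$ and a measure $\lambda$. The measures for $G$ are the homomorphisms out of a certain ring $\Theta(G)$. Snowden \cite{cantor} worked out this theory for the group $G$ of all homeomorphisms of the Cantor set $\fX$. The purpose of this paper is to give a simpler proof of his theorem.

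\subsection{Results}

Throughout, $k$ is a field of characteristic~0. The set $\{0,1\}$ carries two semiring structures: the field $\bF_2$, where $1+1=0$, and the Boolean semiring $\BB$, where $1+1=1$. If $K$ is one of these, let $k[\cM_K]^{\sharp}_1$ be the category obtained by linearizing the category of matrices over $K$, setting the zero matrices equal to~0, and adjoining direct sums and summands (see \S\ref{ss:prelim}). Let $X(n)$ be the set of continuous surjections $\fX \to \{1,\ldots,n\}$.

\begin{theorem}[Snowden] \label{thm:main}
We have the following:
\begin{enumerate}[(a)]
\item There are regular $\bQ$-valued measures $\mu$ and $\nu$ for $G$ with $\mu(X(n))=(-2)^{n-1}$ and $\nu(X(n))=(-1)^{n-1}$. They induce an isomorphism $\Theta(G) \cong \bZ_{(2)} \times \bQ$. In particular, they are the only $k$-valued measures.
\item There is a tensor equivalence $\uPerm_k(G;\mu)^{\rm kar} \cong k[\cM_{\bF_2}]^{\sharp}_1$. This category is semi-simple and pre-Tannakian, and its simple objects are indexed by the simple $k[\GL_n(\bF_2)]$-modules, with $n \ge 1$.
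\item There is a tensor equivalence $\uPerm_k(G;\nu)^{\rm kar} \cong k[\cM_{\BB}]^{\sharp}_1$. This category has a nilpotent endomorphism of non-zero trace. It is not semi-simple, and it admits no tensor functor to a pre-Tannakian category.
\end{enumerate}
\end{theorem}

The proof rests on one observation. Let $\epsilon(n)$ be the measure of the set of continuous maps from $\fX$ to an $n$-element set. Cutting $\fX$ in two gives $\epsilon(n)=\epsilon(n)^2$, so $\epsilon(2)$ is~0 or~1. This number is the value of $1+1$ in $K$. Conversely, the idempotence of $\epsilon(n)$ is the only identity needed to construct the measure. Integration then turns into addition in $K$, and both equivalences become the distributive law.

\subsection{Remarks}

We compare our argument with earlier work.

(a) The $G$-sets $X(I)$ and $Y(I)$, the binomial sum \eqref{eq:eps}, the functor of \S\ref{s:equiv} and the triangularity argument for its full faithfulness all come from \cite{cantor}. The description of open subgroups in \S\ref{s:G} follows from work of Truss \cite{Truss}, and is proved in \cite[\S 3.5]{cantor} by classifying invariant equivalence relations. Our Lemma~\ref{lem:merge} is a generation statement of a familiar type, and can be seen as a group-theoretic form of the key lemma there. Several results of \cite{cantor} are generalized in \cite{regcat}.

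(b) In \cite{cantor}, the measures are first constructed and classified relative to a stabilizer class, by a case analysis of fiber products. The passage to $\Theta(G)$ uses a comparison theorem, and the theorem \cite[Theorem~5.1]{HS} that $\Theta(G)$ is torsion-free. We need none of these steps.

(c) Semi-simplicity at $\mu$ is obtained in \cite{cantor} from \cite{dblexp}, and so from theorems of Kuhn \cite{Kuhn} and Kov\'acs \cite{Kovacs}. For other treatments of the algebra $k[\rM_n(\bF_q)]$, see \cite{OP,HSZ}, and especially Steinberg's proof \cite{Steinberg}, which goes through the Frobenius property. We instead show directly that nilpotents have trace zero. The strategy of doing so by reduction modulo primes is from \cite[\S 7]{HS}. There the measure itself is reduced, which for $\mu$ is possible only at the prime~2. We reduce the monoid algebra, using a congruence that is classical for group rings \cite[Chapter~2]{Passman}.

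(d) The algebras $k[\rM_n(\BB)]$ have been studied by Bouc and Th\'evenaz \cite{BT}. In \cite{cantor}, a nilpotent of non-zero trace is shown to exist by combining Bremner's computation \cite{Bremner} of the radical for $n=3$ with a semi-simplicity criterion from \cite{HS}. We exhibit one with two terms.

\subsection{Outline}

In \S\ref{s:bg} we recall the formalism of \cite{HS}. Apart from this, we use only textbook algebra and topology. We describe the open subgroups of $G$ in \S\ref{s:G}, prove Theorem~\ref{thm:main}(a) in \S\ref{s:meas}, and prove the two equivalences in \S\ref{s:equiv}. The remaining assertions of (b) and (c) are proved in \S\ref{s:mu} and \S\ref{s:nu}.

\section{Background} \label{s:bg}

\subsection{Measures}

A topological group $G$ is \defn{admissible} if it is Hausdorff, its open subgroups are a neighborhood basis of~1, and $U \backslash G/V$ is finite for all open subgroups $U$ and $V$. For an open subgroup $U$, we require a \defn{$U$-set} to have open stabilizers and finitely many orbits. A \defn{$\hat{G}$-set} is a $U$-set for some $U$, where we are free to shrink $U$; maps must be equivariant for some open subgroup. A \defn{finite cover} of degree $d \ge 1$ is a map whose fibers all have $d$ elements.

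\begin{definition}[{\cite[Definition~3.1]{HS}}]
A \defn{measure} $\lambda$ assigns to each $\hat{G}$-set an element of a commutative ring, subject to the following rules. It is invariant under isomorphism and under conjugation by $G$, it is additive in disjoint unions, it gives a point the value~1, and $\lambda(Z')=\lambda(F) \lambda(Z)$ whenever $Z' \to Z$ is a map of transitive $U$-sets with fiber $F$. It is \defn{regular} if each $\lambda(U/V)$ is a unit.
\end{definition}

The ring $\Theta(G)$ is generated by the classes $[Z]$ of $\hat{G}$-sets, with these rules as relations. In \cite{cantor}, a measure is recorded by its values on fibers of maps of $G$-sets; the two formulations agree by \cite[Proposition~4.10]{HS}.

Decomposing into orbits shows that if all fibers of a map $Z' \to Z$ have measure $c$, then $\lambda(Z')=c\lambda(Z)$. Thus $\lambda$ is multiplicative in products, and passing to a finite cover multiplies it by the degree. If a function $\varphi$ on $Z$ is invariant under an open subgroup, its integral is $\sum_c c\,\lambda(\varphi^{-1}(c))$. Fubini's theorem holds for this integral \cite[\S 3]{HS}.

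\subsection{Permutation modules}

Let $\lambda$ be a $k$-valued measure. The category $\uPerm_k(G;\lambda)$ has an object $\Vec_Z$ for each $G$-set $Z$. A morphism $\Vec_Z \to \Vec_{Z'}$ is a $G$-invariant function $Z' \times Z \to k$, thought of as a matrix. Direct sums and tensor products come from disjoint unions and products of $G$-sets, with the Kronecker product on morphisms. This is a rigid tensor category, in which composition and the categorical trace are given by
\begin{displaymath}
(ba)(z,x)=\int b(z,y)a(y,x)\,dy, \qquad \tr(a)=\int a(x,x)\,dx;
\end{displaymath}
see \cite[\S 8]{HS}. We write $a^t$ for the transpose of $a$, and $(-)^{\rm kar}$ for the Karoubi envelope.

Tensor categories and tensor functors are $k$-linear and symmetric. A rigid tensor category is \defn{pre-Tannakian} if it is abelian, its objects have finite length, its $\Hom$ spaces are finite dimensional, and its unit has endomorphism ring $k$. In such a category, nilpotent endomorphisms have trace zero \cite[Remark~8.13]{HS}.

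\section{The group $G$} \label{s:G}

\subsection{Definition}

From now on, $G$ is the homeomorphism group of $\fX$. A \defn{piece} is a non-empty clopen subset of $\fX$. Every piece is homeomorphic to $\fX$. A \defn{partition} always means a finite unordered partition into pieces. For a piece $B$, let $G_B$ be the group of homeomorphisms supported in $B$. For a partition $P$ of $\fX$, put $G(P)=\prod_{B \in P} G_B$. We give $G$ the topology in which the $G(P)$ are a neighborhood basis of~1.

\subsection{The $X$ and $Y$ sets}

For a finite set $I$, let $Y_B(I)$ be the set of continuous maps $B \to I$, and let $X_B(I)$ be the subset of surjections. We omit $B$ when it is $\fX$, and write $n$ for $\{1,\ldots,n\}$. We have
\begin{equation} \label{eq:XY}
Y_B(I)=\coprod_{\emptyset \ne I' \subset I} X_B(I'), \qquad
Y_{B \amalg C}(I)=Y_B(I) \times Y_C(I).
\end{equation}
Since all pieces are homeomorphic, the sets $X_B(I')$ here are the orbits of $G_B$. In particular, $G/G(P) \cong X(P)$. Since $X(P) \times X(Q) \subset Y(P \times Q)$ has finitely many orbits and pieces separate points, $G$ is admissible.

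The orbits of $G(P)$ on $\fX$ are the parts of $P$, so $G(Q) \subset G(P)$ if and only if $Q$ refines $P$. In this case, writing $Q_B$ for the set of parts of $Q$ inside $B$, we have
\begin{equation} \label{eq:quot}
G(P)/G(Q) \cong \prod_{B \in P} X_B(Q_B).
\end{equation}
This set is infinite unless $Q=P$.

\subsection{Open subgroups}

\begin{proposition} \label{prop:core}
Let $U$ be an open subgroup of $G$. There is a unique partition $P$ such that $G(Q) \subset U$ if and only if $Q$ refines $P$. The group $U$ permutes the parts of $P$, and so contains $G(P)$ with finite index.
\end{proposition}

We call $P$ the \defn{core} of $U$. The proof uses one lemma.

\begin{lemma} \label{lem:merge}
Let $B$ and $C$ be disjoint pieces, and let $D$ be a piece meeting both. A subgroup $U$ containing $G_B$, $G_C$ and $G_D$ contains $G_{B \cup C}$.
\end{lemma}

\begin{proof}
Intersecting $U$ with $G_{B \cup C}$ and $D$ with $B \cup C$, we may assume $\fX=B \cup C$. Then $U$ contains the stabilizer $G_B \times G_C$ of $B$, so it is enough to show that the orbit $UB$ contains every proper piece.

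Say that two pieces \defn{cross} if they cut $\fX$ into four non-empty cells. Choose pieces strictly inside $B \cap D$ and $C \cap D$, and let $h \in G_D$ exchange them and fix all other points. Then $hB$ crosses $B$. The group $G_B \times G_C$ is transitive on the pieces crossing $B$, so these all lie in $UB$. Translating by $U$, we see that a piece crossing any member of $UB$ lies in $UB$. Now let $A$ be a proper piece. Split each non-empty cell cut out by $A$ and $B$ into two pieces, and let $T$ be the union of one half from each cell. Then $T$ crosses both $B$ and $A$. Hence $T \in UB$, and so $A \in UB$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Choose $P$ with $G(P) \subset U$ and with as few parts as possible. Suppose $G(Q) \subset U$. If a part of $Q$ met two parts of $P$, the lemma would let us merge them. Thus $Q$ refines $P$. The converse and the uniqueness are clear. For $g \in U$ we have $G(gP)=gG(P)g^{-1} \subset U$. So $gP$ refines $P$, and counting parts gives $gP=P$.
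\end{proof}

\section{Measures for $G$} \label{s:meas}

\subsection{Construction of measures} \label{ss:constr}

Let $(s,K)$ be either $(-2,\bF_2)$ or $(-1,\BB)$. For $n \ge 0$, put
\begin{equation} \label{eq:eps}
\epsilon(n)=\sum_{i=1}^n \binom{n}{i} s^{i-1}=\frac{(1+s)^n-1}{s}.
\end{equation}
If $s=-2$, this is~1 for odd $n$ and~0 for even $n$. If $s=-1$, it is~1 for $n>0$ and~0 for $n=0$. In both cases, \emph{$\epsilon(n) \in \{0,1\}$ is the sum of $n$ copies of~1 in $K$}. For an open subgroup $U$ with core $P$, put
\begin{displaymath}
w(U)=\frac{s^{\# P-1}}{[U:G(P)]}.
\end{displaymath}

\begin{theorem} \label{thm:meas}
There is a regular $\bQ$-valued measure $\lambda$ with $\lambda(U/V)=w(V)/w(U)$ for all open subgroups $V \subset U$. For any partition $P$ of $\fX$ and finite sets $I_B$, it satisfies
\begin{equation} \label{eq:box}
\lambda \Big( \prod_{B \in P} Y_B(I_B) \Big) = \prod_{B \in P} \epsilon(\# I_B).
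\end{equation}
\end{theorem}

We call this measure $\mu$ when $s=-2$ and $\nu$ when $s=-1$. Note that $\lambda(X(n))=s^{n-1}$.

\begin{proof}
Since $w$ is invariant under conjugation, there is an additive function $\lambda_U$ on $U$-sets with $\lambda_U(U/V)=w(V)/w(U)$. We will show that $\lambda_U(Z)=\lambda_V(Z)$ whenever $V \subset U$ and $Z$ is a $U$-set. The $\lambda_U$ then define a single function on $\hat{G}$-sets, for which the axioms and regularity are immediate from the formula.

First suppose that $V$ has finite index $d$ in $U$. By \eqref{eq:quot} the two groups have the same core, so $w(V)=d\,w(U)$. Applying this to stabilizers, we see that finite covers multiply each of our functions by their degree. The $V$-orbits on $Z$ correspond to the $U$-orbits on $U/V \times Z$, with the same stabilizers, and so
\begin{displaymath}
w(V) \lambda_V(Z)=w(U) \lambda_U(U/V \times Z)=d\,w(U) \lambda_U(Z)=w(V) \lambda_U(Z).
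\end{displaymath}
This settles the case of finite index. By Proposition~\ref{prop:core}, we may therefore assume that $U=G(P)$ and $V=G(Q)$, with $Q$ refining $P$.

On the orbit $\prod_{B \in P} X_B(I_B)$, the function $\lambda_U$ takes the value $\prod_B s^{\# I_B-1}$. Summing over orbits using \eqref{eq:XY} gives \eqref{eq:box} for $\lambda_U$. As a $V$-set, $\prod_B Y_B(I_B)$ is a product of the same form, with $I_B$ repeated once for each part of $Q$ in $B$. As $\epsilon$ takes only the values~0 and~1, the repetition does not change the right side of \eqref{eq:box}. Thus $\lambda_U$ and $\lambda_V$ agree on $\prod_B Y_B(I_B)$. By \eqref{eq:XY} and induction on $\sum_B \# I_B$, they agree on $\prod_B X_B(I_B)$. Every transitive $U$-set is finitely covered by one of these, by Proposition~\ref{prop:core} and \eqref{eq:quot}, so they agree on all $U$-sets.
\end{proof}

\subsection{Classification of measures}

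\begin{theorem} \label{thm:theta}
The pair $(\mu,\nu)$ maps $\Theta=\Theta(G)$ isomorphically onto $\bZ_{(2)} \times \bQ$.
\end{theorem}

\begin{proof}
Let $\Pi_B(n)$ be the set of partitions of a proper piece $B$ into $n$ parts. As $G$ is transitive on proper pieces, its class $c_n \in \Theta$ does not depend on $B$. We have $c_1=1$.

\textit{Generators.} Any $\hat{G}$-set is a union of orbits $G(P)/V$, where $\# P \ge 2$. If $Q$ is the core of $V$, then $gV \mapsto gQ$ makes this orbit a finite cover of $\prod_{B \in P} \Pi_B(\# Q_B)$. Hence the $c_n$ generate $\Theta$ as a ring.

\textit{Relations.} Put $x=[X_B(2)]=2c_2$. Identifying the last two values gives a map $X_B(n+1) \to X_B(n)$ whose fibers have the form $X_C(2)$, and so
\begin{equation} \label{eq:fact}
n!\,c_n=[X_B(n)]=x^{n-1}.
\end{equation}
Now split $B$ into pieces $C$ and $D$. By \eqref{eq:XY}, the class $[Y_B(2)]=x+2$ is equal to its square. Thus $(x+2)(x+1)=0$, and
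\begin{displaymath}
\Theta=\Theta/(x+2) \times \Theta/(x+1).
\end{displaymath}
The measure $\mu$ factors through the first ring and $\nu$ through the second. It therefore suffices to show that these rings are quotients of $\bZ_{(2)}$ and $\bQ$; the maps to $\bQ$ then show that the quotients are not proper.

\textit{The second factor.} Here $n!\,c_n=\pm 1$ for all $n$, so this ring is a quotient of $\bQ$.

\textit{The first factor.} Here $p!\,c_p=2^{p-1}$ for each odd prime $p$. Since $2^{p-1} \equiv 1 \pmod p$, it follows that $p$ is invertible. So $\bZ_{(2)}$ maps to this ring; let $S$ be its image. We show by induction that $c_n \in S$.

Let $n \ge 2$. A member of $\Pi_B(n)$ consists of a partition of $C$ into some number $i \le n$ of parts, a partition of $D$ into some number $j \le n$ of parts, and a matching of size $i+j-n$ between the two sets of parts. Let $m_{i,j}$ be the number of such matchings, so that $c_n=\sum_{i,j} m_{i,j} c_i c_j$. Since $m_{i,j}=m_{j,i}$ and $m_{n,n}=n!$, we can use \eqref{eq:fact} to rewrite this as
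\begin{displaymath}
c_n \Big( 1-(-2)^{n-1}-2\sum_{j<n} m_{n,j} c_j \Big) = \sum_{i,j<n} m_{i,j} c_i c_j.
\end{displaymath}
By induction, the right side lies in $S$ and the bracket lies in $1+2S$, which consists of units of $S$. Thus $c_n \in S$.
\end{proof}

\section{The two equivalences} \label{s:equiv}

\subsection{Preliminaries} \label{ss:prelim}

Let $K$ and $\lambda$ be as in \S\ref{ss:constr}. Let $\cM_K$ be the category whose objects are finite sets, and whose morphisms $I \to J$ are the $J \times I$ matrices over $K$. It is symmetric monoidal under Cartesian and Kronecker products, and is a model for the category of finite free $K$-modules. Let $k[\cM_K]^{\sharp}$ be the additive--Karoubi envelope of its $k$-linearization.

The zero matrix gives an idempotent $[0]$ on each object. Let $[I]_1$ be the summand of $I$ cut out by $1-[0]$, and let $k[\cM_K]^{\sharp}_1$ consist of the summands of finite sums of such objects. Put $[\alpha]_1=[\alpha]-[0]$. These elements compose and tensor as the matrices $\alpha$ do, and those with $\alpha \ne 0$ form a basis of $\Hom([I]_1,[J]_1)$.

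\subsection{Main result}

We regard~0 and~1 as elements of $k$ as well as of $K$; this respects multiplication. An arbitrary product of zeros and ones is~1 if all factors are~1, and is~0 otherwise. For a $J \times I$ matrix $\alpha$ over $K$, define a $G$-invariant function on $Y(J) \times Y(I)$ by
\begin{displaymath}
\alpha^*(y,x)=\prod_{\xi \in \fX} \alpha(y(\xi),x(\xi)).
\end{displaymath}

\begin{theorem} \label{thm:equiv}
There is a tensor equivalence $k[\cM_K]^{\sharp}_1 \to \uPerm_k(G;\lambda)^{\rm kar}$ taking $[I]_1$ to $\Vec_{Y(I)}$ and $[\alpha]_1$ to $\alpha^*$. For a square matrix $\alpha$, we have $\tr(\alpha^*)=\Tr(\alpha)$, where $\Tr(\alpha) \in \{0,1\}$ is the sum of the diagonal entries, computed in $K$.
\end{theorem}

\subsection{Proof}

The following distributive law is the only computation needed.

\begin{lemma} \label{lem:dist}
Let $h \colon \fX \times J \to K$ be locally constant. Then, with the sum taken in $K$,
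\begin{displaymath}
\int_{Y(J)} \prod_{\xi \in \fX} h(\xi,y(\xi))\,dy = \prod_{\xi \in \fX} \sum_{j \in J} h(\xi,j).
\end{displaymath}
\end{lemma}

\begin{proof}
Choose a partition $P$ such that each $h(-,j)$ is constant on each $B \in P$, and let $J_B$ be the set of $j$ for which this constant is~1. The integrand is the indicator function of $\prod_B Y_B(J_B)$. By \eqref{eq:box}, both sides are $\prod_B \epsilon(\# J_B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The lemma with $h(\xi,j)=\beta(z(\xi),j)\,\alpha(j,x(\xi))$ gives $\beta^* \alpha^*=(\beta\alpha)^*$. With $h(\xi,j)=\alpha(j,j)$, it gives the trace formula. Also $0^*=0$, and $(-)^*$ takes the matrix of a bijection $I \to J$ to the matrix of the induced bijection $Y(I) \to Y(J)$. Under the identification $Y(I \times I')=Y(I) \times Y(I')$, it visibly preserves Kronecker products. We thus have a tensor functor.

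If $E \subset J \times I$ is the support of $\alpha$, then $\alpha^*$ is the indicator function of $Y(E) \subset Y(J \times I)$. By \eqref{eq:XY}, these functions, for $E \ne \emptyset$, are related by a unitriangular matrix to the indicator functions of the orbits $X(E)$. They are therefore a basis, and the functor is fully faithful.

Finally, let $U$ be an open subgroup with core $P$. The map $X(P) \to G/U$ is a finite cover, say of degree $d$. The indicator function $a$ of its graph satisfies $aa^t=d$. So $\Vec_{G/U}$ is a summand of $\Vec_{X(P)}$, and hence of $\Vec_{Y(P)}$. Thus the functor is essentially surjective.
\end{proof}

\section{Representation theory at \texorpdfstring{$\mu$}{mu}} \label{s:mu}

Take $K=\bF_2$ and $\lambda=\mu$. Put $V_n=\Vec_{Y(n)}$ and $R_n=\End(V_n)$.

\begin{theorem}
The category $\uPerm_k(G;\mu)^{\rm kar}$ is semi-simple and pre-Tannakian. Its simple objects correspond to the simple $k[\GL_n(\bF_2)]$-modules, with $n \ge 1$.
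\end{theorem}

\begin{lemma} \label{lem:nil}
If $k=\bQ$, then every nilpotent $a \in R_n$ has trace zero.
\end{lemma}

\begin{proof}
After scaling, write $a=\sum_{\alpha} a_{\alpha} \alpha^*$ with $a_{\alpha} \in \bZ$. Choose $e \ge 1$ such that the non-zero eigenvalues of all matrices in $\rM_n(\bF_2)$ are $e$th roots of unity. Let $p$ be a prime not dividing $e$, and let $N>1$ be a power of $p$ with $N \equiv 1 \pmod e$ and $a^N=0$. Then $\Tr(\alpha^N)=\Tr(\alpha)$ for all $\alpha$. Reading $\Tr$ as an integer in $\{0,1\}$, we have
\begin{displaymath}
0=\tr(a^N)=\sum_{\alpha_1,\ldots,\alpha_N} a_{\alpha_1} \cdots a_{\alpha_N} \Tr(\alpha_1 \cdots \alpha_N).
\end{displaymath}
The summand is unchanged by rotating the tuple, and the rotation orbit of a non-constant tuple has size divisible by $p$. Hence
\begin{displaymath}
0 \equiv \sum_{\alpha} a_{\alpha}^N \Tr(\alpha^N) \equiv \sum_{\alpha} a_{\alpha} \Tr(\alpha) = \tr(a) \pmod p.
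\end{displaymath}
This holds for infinitely many $p$, so $\tr(a)=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
For orbits $O$ and $O'$ on $Y(n) \times Y(n)$, we have $\tr(1_O 1_{O'}^t)=\mu(O \cap O')$, which is non-zero exactly when $O=O'$. So the trace pairing on $R_n$ is non-degenerate. If $k=\bQ$ and $a$ is in the radical of $R_n$, then $\tr(ab)=0$ for all $b$ by the lemma, and so $a=0$. Thus $R_n$ is semi-simple over $\bQ$, and therefore over $k$ by extension of scalars.

Let $\cC_n$ be the category of summands of finite sums of copies of $V_n$. The functor $\Hom(V_n,-)$ identifies it with the category of finitely generated projective right $R_n$-modules, which is semi-simple. As $V_{n-1}$ is a summand of $V_n$, the $\cC_n$ form an increasing chain starting at $\cC_0=0$. By Theorem~\ref{thm:equiv}, its union is the whole category. This category is therefore semi-simple abelian, and the other pre-Tannakian conditions hold by construction.

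The simple objects of $\cC_n$ outside $\cC_{n-1}$ correspond to the simple $R_n$-modules killed by all maps factoring through $V_{n-1}$. These maps have the same span as the $\alpha^*$ with $\alpha$ singular, and the quotient of $R_n$ by this ideal is $k[\GL_n(\bF_2)]$.
\end{proof}

\section{Representation theory at \texorpdfstring{$\nu$}{nu}} \label{s:nu}

Take $K=\BB$ and $\lambda=\nu$, and consider the Boolean matrices
\begin{displaymath}
\alpha=\begin{pmatrix} 0&1&1 \\ 1&0&1 \\ 1&1&0 \end{pmatrix}, \qquad
\beta=\begin{pmatrix} 1&1&1 \\ 1&1&1 \\ 1&1&1 \end{pmatrix}.
\end{displaymath}
The following result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}
The endomorphism $a=\beta^*-\alpha^*$ of $\Vec_{Y(3)}$ satisfies $a^2=0$ and $\tr(a)=1$. Consequently, $\End(\Vec_{Y(3)})$ is not semi-simple, and $\uPerm_k(G;\nu)$ admits no tensor functor to a pre-Tannakian category.
\end{theorem}

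\begin{proof}
We have $\alpha^2=\alpha\beta=\beta\alpha=\beta^2=\beta$, so $a^2=0$. By Theorem~\ref{thm:equiv}, $\tr(a)=\Tr(\beta)-\Tr(\alpha)=1$. If the endomorphism algebra were semi-simple, we could write $a=aba$, and then $\tr(a)=\tr(ba^2)=0$. Finally, tensor functors preserve traces, so the image of $a$ in a pre-Tannakian category would be a nilpotent of trace~1, which is impossible.
\end{proof}

\end{document}
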